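# Coisotropic actions and multiplicities in restrictions of unitary highest weight representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be an arbitrary closed subgroup of the connected automorphism group of a bounded symmetric domain $D$. We prove that all unitary highest weight representations of scalar type are multiplicity-free on $H$ if and only if $H$ acts coisotropically on $D$. For vector-valued holomorphic discrete series with generic parameter, we determine the maximal multiplicity exactly. It is infinite if the action is not coisotropic. Otherwise it equals the maximal multiplicity of a principal isotropy group in the fibre. The group $H$ need not be reductive, algebraic, connected or of type I, and no antiholomorphic involution is used.

## 1. Introduction

### Statement of results

Let $D\subset\mathbb C^d$ be a bounded symmetric domain, possibly reducible, in its Harish-Chandra realization. Let $G=\operatorname{Aut}(D)^0$, let $K$ be the stabilizer of $0$, and denote preimages in the universal cover $\tilde G$ by tildes. Let $h(z,w)$ be the product of the generic norms of the irreducible factors of $D$. Then $\omega=-i\partial\bar\partial\log h(z,z)$ is an invariant Kähler form.

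Let $\pi$ be an irreducible unitary highest weight representation of $\tilde G$. It is realized in the holomorphic sections of the homogeneous bundle $\mathcal V\to D$ attached to its minimal $\tilde K$-type $V$. It is of *scalar type* if $\dim V=1$. Multiplying the reproducing kernel by $h^{-t}$ twists $V$ by a character and gives a family $\pi_t$ with $\pi_0=\pi$. There is $t_*\in\mathbb R$ such that $\pi_t$ belongs to the relative holomorphic discrete series exactly when $t>t_*$.

Let $H\subset G$ be any closed subgroup. Define $\operatorname{mult}(\pi|_H)$ to be the least $N$ such that the commutant of $\pi(\tilde H)$ is a direct sum of von Neumann algebras of types $\mathrm I_n$, $n\le N$. It is $\infty$ if there is no such $N$. For groups of type I, this is the essential supremum of the multiplicities in the branching law, continuous spectrum included. The restriction is *multiplicity-free* if $\operatorname{mult}(\pi|_H)=1$.

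The action of $H$ on $D$ is proper, so it has an open dense set of principal points. Their stabilizers are conjugate to one compact group $M$. Put $E_z=\mathfrak h\cdot z\subset T_zD$. The action is *coisotropic* if $E_z^\omega\subset E_z$ at all principal points. Let $m=m(H,V)$ be the largest multiplicity in the representation of $\tilde H_z$ on $\mathcal V_z$, for $z$ principal.

**Theorem 1.** *Let $H\subset G$ be any closed subgroup and $\pi$ any irreducible unitary highest weight representation.*

1. *If the action is not coisotropic, then $\operatorname{mult}(\pi_t|_H)=\infty$ for all but countably many $t>t_*$, and $\operatorname{mult}(\pi_t|_H)\to\infty$ as $t\to\infty$.*
2. *If the action is coisotropic, then $\operatorname{mult}(\pi_t|_H)\le m$ for every $t>t_*$. Equality holds outside a bounded discrete subset of $(t_*,\infty)$.*
3. *If the action is coisotropic and $m=1$, then $\pi|_H$ is multiplicity-free, even when $\pi$ is not in the discrete series.*

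The *index* of a Lie algebra is the minimal codimension of its coadjoint orbits. Let $\mathcal B_t$ be the weighted Bergman space with kernel $h^{-t}$.

**Corollary 2.** *For a closed subgroup $H\subset G$, the following are equivalent.*

- (a) *$H$ acts coisotropically on $D$.*
- (b) *Every unitary highest weight representation of scalar type is multiplicity-free on $H$.*
- (c) *$\operatorname{mult}(\mathcal B_t|_H)$ stays bounded along some sequence $t\to\infty$.*
- (d) *The principal orbits have codimension $\operatorname{ind}(\mathfrak n_{\mathfrak h}(\mathfrak m)/\mathfrak m)$. For finite $M$, this reads $\dim\mathfrak h+\operatorname{ind}\mathfrak h=\dim_{\mathbb R}D$.*
- (e) *The Toeplitz operators with bounded $H$-invariant symbols commute on every $\mathcal B_t$.*

### Previous results

- Kobayashi [Ko1], extending Faraut–Thomas [FT], proved (b) for symmetric subgroups and for tensor products. For general $V$, he proved that multiplicities are bounded for symmetric pairs of holomorphic type. His theory of visible actions [Ko2] gives a sufficient condition for multiplicity-freeness. It requires a compatible antiholomorphic map preserving every orbit, which need not exist for a coisotropic action (§8).
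- For compact groups, the link between coisotropy and multiplicity-freeness is due to Guillemin–Sternberg [GS] and Huckleberry–Wurzbacher [HW].
- Kitagawa [Ki1] obtained a necessary and sufficient condition on the isotropy representation, for holomorphic discrete series and symmetric pairs of holomorphic type. For reductive algebraic subgroups, he characterized *bounded* multiplicity by coisotropy on a nilpotent orbit [Ki2]. As he points out, those estimates do not give multiplicity one.
- Arashi [A] proved the equivalence of coisotropy and multiplicity-freeness for a family of two-step nilpotent groups on quasi-symmetric Siegel domains.
- Dawson, Ólafsson and Quiroga-Barranco [DOQ] showed that multiplicity-freeness implies commutativity of invariant Toeplitz operators. They proved the converse for compact $H$.

What is new here is a necessary and sufficient criterion, with the sharp multiplicity bound, for all closed subgroups. We do not prove the bound outside the discrete series when $m\ge2$. We also do not decide whether the exceptional parameters in Theorem 1 actually occur.

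### Method

As in [Ki2], we detect multiplicities by the standard polynomial
$$s_n(X_1,\dots,X_n)=\sum_{w\in S_n}\operatorname{sgn}(w)X_{w(1)}\cdots X_{w(n)}.$$
By the Amitsur–Levitzki theorem, $M_k(\mathbb C)$ satisfies $s_{2N}=0$ exactly when $k\le N$. If $\operatorname{mult}(\pi|_H)>N$, the commutant contains a copy of $M_{N+1}(\mathbb C)$. Hence
$$\operatorname{mult}(\pi|_H)\le N\iff \pi(\tilde H)'\text{ satisfies }s_{2N}=0. \tag{1}$$

For a coisotropic action, we first prove $s_{2m}=0$ to all orders in Berezin's limit $t\to\infty$ [B]. This uses the idea, from [GS], of quantizing functions of the moment map (§§3–4). A quasi-analyticity theorem then turns the asymptotic identity into an exact one (§§5–6). Finally, a positivity argument reaches the representations outside the discrete series (§7).

## 2. Standard facts

Facts (F1)–(F3) are standard; see [S], [N], [FK]. Fact (F4) is due to Faraut–Korányi [FK], and its last assertion to Upmeier [U]. The letter $C$ denotes various positive constants.

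**(F1)** In suitable coordinates, $h(z,w)=1-\langle z,w\rangle+\cdots$. This is a polynomial in $z,\bar w$ with $h(z,0)=1$. It has no zeros on $D\times D$ and has bounded argument there. The function
$$\delta(z,w)=h(z,z)h(w,w)/|h(z,w)|^2$$
is $G$-invariant and is less than $1$ off the diagonal. For the invariant distance,
$$C^{-1}e^{-C\operatorname{dist}(z,w)}\le\delta(z,w)\le Ce^{-\operatorname{dist}(z,w)/C}.$$
The invariant measure $d^*z$ has at most exponential volume growth.

Call a scalar or matrix function on $D^n\times D^n$ *tame* if it is holomorphic in the first $n$ variables, antiholomorphic in the others, and bounded by $C(1-r)^{-C}$ on $(rD)^{2n}$ for all $r<1$. We also call its restriction to the diagonal tame.

**(F2)** Trivialize $\mathcal V=D\times V$. The reproducing kernel $R(z,w)$ of $\pi$ satisfies $R(z,0)=1$ and $R(e^{i\theta}z,e^{i\theta}w)=R(z,w)$. The entries of $R^{\pm1}$ are polynomials times real powers of the generic norms, so they are tame.

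The space $\mathcal H_t$ of $\pi_t$ has kernel $R_t=Rh^{-t}$. For $t>t_*$ it consists of the holomorphic functions with
$$\|\phi\|_t^2=b_t\int_D\langle R_t(z,z)^{-1}\phi(z),\phi(z)\rangle\,d^*z<\infty,$$
and it contains all polynomials. The constant $b_t$ makes the inclusion of the constants $V\subset\mathcal H_t$ isometric.

**(F3)** For $t=0$ or $t>t_*$, the polynomials in $\mathcal H_t$ form a dense $\mathfrak g$-stable space of smooth vectors, orthogonally graded by degree. For $X\in\mathfrak g=\mathfrak k\oplus\mathfrak p$, put $v_X=X\cdot0\in\mathbb C^d$. Then
$$d\pi_t(X)=it\,\xi_0(X)+t\langle z,v_X\rangle-\partial_{v_X}+L_0(X)+L_1(X). \tag{2}$$
Here $L_j(X)$ is independent of $t$ and raises degrees by $j$. Both $L_0$ and the $K$-fixed form $\xi_0\in\mathfrak g^*$ vanish on $\mathfrak p$. The map $g\cdot0\mapsto\xi_{g\cdot 0}=\operatorname{Ad}^*(g)\xi_0$ is a moment map for a nonzero multiple of $\omega$. The action of $\tilde K$ depends on $t$ only through a character.

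**(F4)** For large $t$, the space $\mathcal B_t$ consists of the holomorphic functions in $L^2(\nu_t)$, where $\nu_t=c_th(z,z)^td^*z$ is a probability measure. There is an orthogonal decomposition $\mathbb C[z]=\bigoplus_\lambda P_\lambda$, independent of $t$. The index $\lambda$ is a tuple of Young diagrams, one for each factor of $D$, with at most as many rows as the rank of that factor.

The elements of $P_\lambda$ have degree $|\lambda|$. On $P_\lambda$, the inner product is the Fock inner product divided by
$$(t)_\lambda=\prod_{\square\in\lambda}(t+\operatorname{ct}\square).$$
A box in row $i$ and column $j$ has content $\operatorname{ct}\square=(j-1)-(i-1)a/2$, where $a\ge0$ is the root multiplicity of its factor. Multiplication by a linear form maps $P_\lambda$ into the sum of the $P_\mu$ with $\mu$ obtained by adding one box to $\lambda$.

**Symbols.** The Hermitian $G$-bundle $\operatorname{End}\mathcal V$ does not depend on $t$. For a bounded operator $A$ on $\mathcal H_t$, put
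$$R_A(z,w)v=(AR_t(\cdot,w)v)(z),\qquad \sigma(A)(z)=R_A(z,z)R_t(z,z)^{-1}.$$
The *symbol* $\sigma(A)$ is a section of $\operatorname{End}\mathcal V$ bounded by $\|A\|$. It is tame by (F2) and Cauchy–Schwarz. The map $\sigma$ is injective and equivariant, and $\langle\sigma(A)(0)v,v'\rangle=\langle Av,v'\rangle_t$ for $v,v'\in V$.

For $t>t_*$ and a bounded section $f$ of $\operatorname{End}\mathcal V$, the *Toeplitz operator* $T_f=T_f^t$ is multiplication by $f$ followed by orthogonal projection onto $\mathcal H_t$. Its norm is at most $\|f\|_\infty$. If $f$ is $H$-invariant, then $T_f$ lies in $\mathcal A_t:=\pi_t(\tilde H)'$.

We use the slice theorem and the principal orbit theorem for proper actions [DK, Ch. 2]. At a principal point $z$, the stabilizer acts trivially on $E_z^\perp$, and hence on $E_z^\omega=iE_z^\perp$.

## 3. Casimir functions

Let $z$ be a principal point with stabilizer $M$, and put $\xi=\xi_z|_{\mathfrak h}$. Call $z$ *good* if every $e\in E_z\cap E_z^\omega$ has the form $dF(\xi)\cdot z$, where $F$ is the germ at $\xi$ of a smooth function on $\mathfrak h^*$ that is invariant under $\mathfrak h$ and $M$.

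**Lemma 3.** *There is a dense set of good points at which $\dim(E_z\cap E_z^\omega)=\operatorname{ind}(\mathfrak n_{\mathfrak h}(\mathfrak m)/\mathfrak m)$.*

*Proof.* Start with any principal point $z$. The Killing form of $\mathfrak g$ is definite on $\mathfrak m$. Let $\mathfrak m^\perp$ be the orthogonal complement of $\mathfrak m$ in $\mathfrak h$. Let $\mathfrak n$ be the centralizer of $\mathfrak m$ in $\mathfrak m^\perp$, and put $\mathfrak u=[\mathfrak m,\mathfrak m^\perp]$. Then $\mathfrak n$ is a subalgebra, $\mathfrak l=\mathfrak m\oplus\mathfrak n$ is the normalizer of $\mathfrak m$, and
$$\mathfrak h=\mathfrak l\oplus\mathfrak u,\qquad[\mathfrak l,\mathfrak u]\subset\mathfrak u.$$

The moment map property gives $\mathfrak h_\xi=\{X\in\mathfrak h:X\cdot z\in E_z^\omega\}$. Since $M$ fixes $E_z^\omega$ pointwise, $\mathfrak h_\xi\subset\mathfrak l$. Since $M$ fixes $\xi$, we have $\xi(\mathfrak u)=0$. With $\eta=\xi|_{\mathfrak n}$, it follows that
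$$\mathfrak h_\xi=\mathfrak m\oplus\mathfrak n_\eta,\qquad \mathfrak n_\eta\xrightarrow{\ \sim\ }E_z\cap E_z^\omega .$$

The fixed set $Y$ of $M^0$ is a complex, hence symplectic, submanifold. The algebra $\mathfrak n$ acts on $Y$ with zero stabilizer at $z$. So the moment map $Y\to\mathfrak n^*$ is a submersion at $z$. Nearby points of $Y$ are principal, with the same isotropy algebra $\mathfrak m$. After moving $z$ slightly within $Y$, we may therefore assume that $\dim\mathfrak n_\eta=\operatorname{ind}\mathfrak n$.

Near $\eta$ the coadjoint orbits now form a regular foliation. Each $X\in\mathfrak n_\eta$ is thus the differential of an $\mathfrak n$-invariant germ at $\eta$. Pull this germ back to an $\mathfrak l$-invariant germ on $\mathfrak l^*$, which we identify with the annihilator of $\mathfrak u$ in $\mathfrak h^*$.

Let $L=N_H(\mathfrak m)^0$. The subspace $\mathfrak u\cdot\xi$ annihilates $\mathfrak l$, and has dimension $\dim\mathfrak u$ because $\mathfrak h_\xi\subset\mathfrak l$. Hence $H\times_L\mathfrak l^*\to\mathfrak h^*$ is a local diffeomorphism at $[1,\xi]$. Our germ therefore extends to an $\mathfrak h$-invariant germ $F$ on $\mathfrak h^*$.

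Invariance gives $dF(\xi)\in\mathfrak h_\xi\subset\mathfrak l$, so $dF(\xi)=X$. Averaging $F$ over $M$ does not change $dF(\xi)\cdot z$, because $M$ fixes $E_z^\omega$. ∎

Since $E_z$ varies continuously over the principal points, Lemma 3 proves (a)⇔(d) in Corollary 2. It also shows that coisotropy can be checked on any nonempty open set.

## 4. The semiclassical limit

Put $\epsilon=t^{-1/2}$, $P=\mathbb C[x_1,\dots,x_d]\otimes V$ and $\mathcal F=\operatorname{End}(P)[[\epsilon]]$. Define $U_t:P\to\mathcal H_t$ by $(U_tp)(z)=p(z/\epsilon)$.

By Laplace's method, $\langle U_tp,U_tq\rangle_t$ has an asymptotic expansion $(p,q)\in\mathbb C[[\epsilon]]$. Its constant term is the Fock inner product. So $(\ ,\ )$ extends to a nondegenerate form on $P[[\epsilon]]$.

A uniformly bounded family of operators $A_t$ on $\mathcal H_t$ *has the expansion* $\hat A=\sum\epsilon^k\hat A_k\in\mathcal F$ if
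$$\Big\|A_tU_tp-\sum_{k<N}\epsilon^kU_t\hat A_kp\Big\|_t=O(\epsilon^N)\qquad\text{for all }p\in P,\ N\ge1.$$
Expansions are unique. By uniform boundedness, the expansion of a product is the product of the expansions.

Put $\Phi(v)=\langle x,v\rangle-\partial_v$, so that $[\Phi(v),\Phi(w)]=-2i\operatorname{Im}\langle v,w\rangle$. By (2),
$$J(X):=\epsilon^2U_t^{-1}d\pi_t(X)U_t=i\xi_0(X)+\epsilon\Phi(v_X)+\epsilon^2L_0(X)+\epsilon^3L_1(X). \tag{3}$$

In this section we conjugate $H$ so that $0$ is a principal point. Write $M\subset K$ for its stabilizer and $E=E_0$. Let $\mathcal I\subset\mathcal F$ be the centralizer of $J(\mathfrak h)$ and $\tilde M$.

**Lemma 4.** *Let $f$ be a smooth bounded section of $\operatorname{End}\mathcal V$.*

1. *$T_f$ has an expansion, and $\hat T_f\equiv f(0)\pmod\epsilon$.*
2. *If $f$ is scalar and $f(z)=2\operatorname{Re}\langle z,u\rangle+O(|z|^2)$, then $\hat T_f\equiv\epsilon(\langle x,u\rangle+\partial_u)\pmod{\epsilon^2}$.*
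3. *If $f$ is $H$-invariant, then $\hat T_f\in\mathcal I$.*

*Proof.* Let $f_N$ be the Taylor polynomial of $f$ in $z,\bar z$ of degree less than $N$. Laplace's method gives $\|(f-f_N)U_tp\|_t=O(\epsilon^N)$.

By circle invariance, the projection of $f_NU_tp$ onto $\mathcal H_t$ has the form $U_tq_t$ with $\deg q_t<N+\deg p$. The coefficients of $q_t$ solve a finite linear system whose entries have expansions in $\epsilon$. Its limit matrix is an invertible Fock Gram matrix. So $q_t$ has an expansion.

The leading terms are computed by projection in Fock space, where $\overline{\langle x,u\rangle}$ acts as $\partial_u$. This proves the first two assertions.

If $f$ is invariant, then $T_f$ commutes with $\pi_t(\tilde H)$. So $\hat T_f$ commutes with $\tilde M$. Differentiating and expanding gives
$$(\hat T_fJ(X)p,q)=-(\hat T_fp,J(X)q)\qquad(X\in\mathfrak h).$$
The case $f=1$ shows that $J(X)$ is skew. Nondegeneracy then gives $[\hat T_f,J(X)]=0$. ∎

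By the slice theorem, there are smooth bounded invariant sections with any prescribed value $f(0)\in\operatorname{End}_M(V)$. There are also smooth bounded invariant functions as in Lemma 4(2), for any $u\in E^\perp$.

**Proposition 5.** *Let $N\ge1$. Suppose that $N<m$, or that the action is not coisotropic. Then there are products $A_1,\dots,A_{2N}$ of Toeplitz operators, with fixed smooth bounded invariant symbols, such that $s_{2N}(A_1,\dots,A_{2N})\ne0$ for all large $t$.*

*Proof.* It suffices to make the expansion nonzero. If $N<m$, then $\operatorname{End}_M(V)$ does not satisfy $s_{2N}=0$, and Lemma 4(1) applies.

If the action is not coisotropic, choose the principal point $0$ so that $E^\omega\not\subset E$. Then there are $u,w\in E^\perp$ with $\operatorname{Im}\langle u,w\rangle\ne0$. Let $f,g$ be corresponding invariant functions.

The leading coefficients of $\hat T_f$ and $\hat T_g$ have a nonzero scalar commutator, so they generate the Weyl algebra. This algebra is central simple and infinite-dimensional. By Kaplansky's theorem, it satisfies no polynomial identity. By multilinearity, $s_{2N}$ is nonzero on suitable monomials in its generators. Take for $A_i$ the same monomials in $T_f$ and $T_g$. ∎

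**Proposition 6.** *If the action is coisotropic and $0$ is good, then $\mathcal I$ satisfies $s_{2m}=0$.*

*Proof.* Let $e_1,\dots,e_r$ be a real orthonormal basis of $E^\omega\subset E$. Since $E^\omega$ is isotropic, this basis is also orthonormal for the Hermitian product. So we may take $x_j=\langle x,e_j\rangle$ for $j\le r$. The operators $\Phi_j=\Phi(e_j)$ commute with $\Phi(E)$ and with $\tilde M$.

*Step 1: constant terms.* Let $B$ be the constant term of an element of $\mathcal I$. We claim that
$$B\in\mathbb C[\Phi_1,\dots,\Phi_r]\otimes\operatorname{End}_M(V). \tag{4}$$

By (3), $B$ commutes with $\Phi(E)$. Hence it commutes with $\partial_v$ for $v\in E\cap iE$, which is the Hermitian complement of $e_1,\dots,e_r$. So $BV\subset\mathbb C[x_1,\dots,x_r]\otimes V$.

Since $\Phi^\alpha1=x^\alpha+\text{lower terms}$, a unique $B'\in\mathbb C[\Phi_1,\dots,\Phi_r]\otimes\operatorname{End}V$ agrees with $B$ on $V$. Both operators commute with $\Phi(E)$. Moreover $V$ generates $P$ under $\Phi(E)$, because $E+iE=\mathbb C^d$. Thus $B=B'$, and $M$-invariance gives (4).

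*Step 2: central lifts of the $\Phi_j$.* Put $\xi=\xi_0|_{\mathfrak h}$. Let $Q:S(\mathfrak h_{\mathbb C})\to\mathcal F$ be the symmetrization map, defined by $Q(X^k)=(-iJ(X))^k$. By (3),
$$Q\big((X-\xi(X))^k\big)\in\epsilon^k\mathcal F.$$
So $Q$ extends continuously to formal power series at $\xi\in\mathfrak h^*$. The extension is $M$-equivariant and satisfies
$$[J(X),Q(F)]=\epsilon^2Q(\operatorname{ad}(X)F).$$
Every $Q(F)$ commutes with $\mathcal I$, since it is a limit of polynomials in $J(\mathfrak h)$.

As $0$ is good, there are invariant germs $F_j$ with $F_j(\xi)=0$ and $dF_j(\xi)\cdot0=e_j$. Apply $Q$ to their Taylor series and put $Z_j=i\epsilon^{-1}Q(F_j)$. Then $Z_j$ lies in the centre of $\mathcal I$, and its constant term is $\Phi_j$.

*Step 3: conclusion.* The algebra $\mathcal I$ is $\epsilon$-adically complete, and $\mathcal I\cap\epsilon\mathcal F=\epsilon\mathcal I$. By Lemma 4, $\mathcal I/\epsilon\mathcal I$ contains $\operatorname{End}_M(V)$. Lifting matrix units gives a subalgebra $\mathcal M\subset\mathcal I$ that maps isomorphically onto $\operatorname{End}_M(V)$.

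By (4) and successive approximation, $\mathbb C[\epsilon,Z_1,\dots,Z_r]\,\mathcal M$ is dense in $\mathcal I$. The elements $\epsilon$ and $Z_j$ are central, and $\mathcal M$ satisfies the multilinear identity $s_{2m}=0$. Hence so does $\mathcal I$. ∎

## 5. Quasi-analyticity

Proposition 6 controls the true commutant only up to errors $O(t^{-\infty})$. We now show that such errors vanish for the integrals we need. The first lemma is a variant of the Watson–Nevanlinna uniqueness theorem.

**Lemma 7.** *Let*
$$S(s)=\sum_\gamma a_\gamma\prod_{j=1}^{N_\gamma}\frac{y_{\gamma j}}{s+y_{\gamma j}},\qquad 0<y_{\gamma j}\le Cj,\qquad A:=\sum_\gamma|a_\gamma|<\infty.$$
*If $S(s)=O(s^{-k})$ for every $k$ as $s\to+\infty$, then $S=0$ on $\operatorname{Re}s\ge0$.*

*Proof.* On $\operatorname{Re}s\ge0$ we have $|y/(s+y)|\le\min(1,y/|s|)$. So $S$ is bounded and continuous there, and holomorphic in the interior.

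Fix $k\ge1$. The terms with $N_\gamma\ge k$ contribute at most $A(Ck/|s|)^k$. The sum of the other terms is a holomorphic function of $w=1/s$ on $|w|\le1/(2Ck)$, bounded by $A$. By hypothesis, it vanishes to order $k$ at $w=0$. The Schwarz lemma bounds it by $A(2Ck|w|)^k$. Hence
$$|S(s)|\le2A(2Ck/|s|)^k\qquad(\operatorname{Re}s\ge0,\ |s|\ge2Ck).$$

Taking $k=\lfloor|s|/(4C)\rfloor$ shows that $S$ decays exponentially on the closed half-plane. Thus
$$\int_{\mathbb R}\frac{\log|S(iy)|}{1+y^2}\,dy=-\infty.$$
A bounded holomorphic function on a half-plane with this property is zero. ∎

**Proposition 8.** *Let $\Psi$ be a tame scalar function on $D^n$. For large $t$, put*
$$I(t)=\int_{D^n}\Psi(z_1,\dots,z_n)\prod_{i=1}^{n-1}h(z_i,z_{i+1})^{-t}\,d\nu_t(z_1)\cdots d\nu_t(z_n).$$
*If $I(t)=O(t^{-k})$ for every $k$, then $I(t)=0$ for all large $t$.*

*Proof.* We bring $I$ into the form of Lemma 7.

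*Convergence.* Put $z_0=z_{n+1}=0$. With respect to $d^*z_1\cdots d^*z_n$, the integrand has modulus
$$c_t^n\,|\Psi|\prod_{i=0}^n\delta(z_i,z_{i+1})^{t/2}.$$
Tameness gives $|\Psi(rz)|\le C\exp(C\max_i\operatorname{dist}(0,z_i))$, uniformly in $r\le1$. By (F1), the integral converges absolutely for large $t$. It is the limit, as $r\uparrow1$, of the integrals with $\Psi(rz)$ in place of $\Psi(z)$.

*Expansion of $\Psi$.* By Cauchy's estimates, the multihomogeneous components of the tame extension of $\Psi$ have sup norms bounded polynomially in the total degree.

In each space of homogeneous polynomials, normed by the supremum on $D$, choose an Auerbach basis. This is a basis of unit vectors whose dual functionals have norm one. Using these bases, write $\Psi$ as a series in products
$$\prod_{i=1}^np_i(z_i)\overline{q_i(z_i)}, \tag{5}$$
where $p_i,q_i$ are homogeneous of sup norm one. The sum of the moduli of the coefficients in a given total degree is bounded polynomially in that degree.

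*A single product.* Let $M_p$ denote multiplication by $p$ on $\mathcal B_t$. The contribution of (5) to $I(t)$ is
$$\langle M_{q_1}^*M_{p_1}\cdots M_{q_n}^*M_{p_n}1,1\rangle_{\mathcal B_t}.$$
It vanishes unless $\sum\deg p_i=\sum\deg q_i$. Call this common value $N$.

Insert the projections onto the spaces $P_\lambda$ between consecutive factors. This gives a sum over chains of diagrams that start and end at the empty diagram. The number of chains is bounded polynomially in $N$. Each chain contributes at most $1$ in modulus, because every factor is a contraction.

By (F4), the block $P_\lambda\to P_\mu$ of $M_p$ is independent of $t$, and vanishes unless $\lambda\subset\mu$. The block $P_\mu\to P_\lambda$ of $M_q^*$ is $(t)_\lambda/(t)_\mu$ times an operator independent of $t$. It also vanishes unless $\lambda\subset\mu$. So a chain contributes a constant divided by $\prod(t+\operatorname{ct}\square)$, the product being over the removed boxes.

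The removed boxes and the added boxes form the same multiset. List the added boxes in the order in which they appear. The $j$-th lies in a diagram with at most $j$ boxes. So its content $\kappa_j$ satisfies $-C\le\kappa_j\le j$.

*Summation.* Fix a large $t_1$. Up to convergence, we have shown that
$$I(t)=\sum_\gamma\alpha_\gamma\prod_{j=1}^{N_\gamma}\frac{t_1+\kappa_{\gamma j}}{t+\kappa_{\gamma j}},\qquad\sum_{N_\gamma=N}|\alpha_\gamma|\le C(1+N)^C. \tag{6}$$
For fixed $t\ge t_1$, a product of length $N$ is at most
$$\prod_{j=1}^N\frac{t_1+j}{t+j}=O(N^{t_1-t}).$$
So the series converges absolutely for $t\ge t_2$, when $t_2$ is large enough.

Replacing $\Psi(z)$ by $\Psi(rz)$ inserts the factors $r^{2N_\gamma}$ and justifies termwise integration. Letting $r\uparrow1$ proves (6). Now apply Lemma 7 with $s=t-t_2$ and $y_{\gamma j}=t_2+\kappa_{\gamma j}$. ∎

## 6. Proof of Theorem 1(1) and (2)

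For $v,v'\in V$, the reproducing formula gives, with $z_0=0$,
$$\langle T_{f_1}\cdots T_{f_n}v,v'\rangle_t=b_t^n\int_{D^n}\Big\langle\prod_{i=1}^nR_t(z_{i-1},z_i)R_t(z_i,z_i)^{-1}f_i(z_i)\,v,\ v'\Big\rangle\,d^*z_1\cdots d^*z_n. \tag{7}$$
The matrix product is ordered from left to right.

**Lemma 9.** *For bounded $f_i$, the integral in (7) converges absolutely and is holomorphic on $\operatorname{Re}t>t_*$.*

*Proof.* For real $t$, define the $G$-invariant kernel
$$k_t(z,w)=\|R(z,z)^{-1/2}R(z,w)R(w,w)^{-1/2}\|\,\delta(z,w)^{t/2}.$$
It decreases as $t$ increases. Put $z_{n+1}=0$. Since $h$ has bounded argument, the integrand is at most $C\prod_{i=0}^nk_{\operatorname{Re}t}(z_i,z_{i+1})$, locally uniformly in $t$.

For $t>t_*$, (F2) gives $k_t(\cdot,0)\in L^2$. Choose $t_*<t'<t$ and write $k_t=k_{t'}\delta^{(t-t')/2}$. By (F1), every positive power of $\delta(\cdot,0)$ lies in $L^q$ for large finite $q$. Hölder's inequality gives $k_t(\cdot,0)\in L^p$ for some $1\le p<2$.

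The Kunze–Stein theorem [C] states that $L^p(G)*L^2(G)\subset L^2(G)$ for $1\le p<2$, when $G$ is connected semisimple with finite centre. So $k_t$ is the kernel of a bounded operator on $L^2(D,d^*z)$. The dominating function is therefore integrable, and holomorphy follows by dominated convergence. ∎

**Lemma 10.** *For $t>t_*$, the Toeplitz operators with bounded continuous $H$-invariant symbols are $\sigma$-weakly dense in $\mathcal A_t$.*

*Proof.* The representation $\pi_t$ defines a square-integrable representation of a central extension $G^\sharp$ of $G$ by the circle. Let $H^\sharp$ be the preimage of $H$. Fix a unit vector $v\in V$, and normalize Haar measure so that
$$(W\phi)(g)=\langle\phi,\pi_t(g)v\rangle_t$$
defines an isometry $W:\mathcal H_t\to L^2(G^\sharp)$. Then $\mathcal A_t=W^*\mathcal NW$, where $\mathcal N$ is the commutant of the left translations by $H^\sharp$.

By Takesaki's commutation theorem [T], $\mathcal N$ is generated by $L^\infty(H\backslash G)$ and the right translations $\rho(g)$. So it is the $\sigma$-weakly closed span of the operators $f\rho(g)$, with $f\in C_c(H\backslash G)$.

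For a trace class operator $S$, put
$$f\star S=\int_{G^\sharp}f(y)\,\pi_t(y)S\pi_t(y)^{-1}dy.$$
Schur orthogonality gives $\|f\star S\|\le\|f\|_\infty\|S\|_1$. Also $W^*f\rho(g)W=f\star S$ for $S=\langle\cdot,\pi_t(g)v\rangle_tv$.

Regard $\operatorname{End}V$ as a space of finite rank operators on $\mathcal H_t$. Since the symbol map is injective, the $G$-conjugates of $\operatorname{End}V$ span a dense subspace of the trace class. Conjugating $S$ amounts to translating $f$ on the right. So the operators $f\star a$, with $a\in\operatorname{End}V$, span a $\sigma$-weakly dense subspace of $\mathcal A_t$.

Finally, $f\star a$ is a constant multiple of a Toeplitz operator. Its symbol, written as a $K$-equivariant function on $G$, is $g\mapsto\int_Kf(gk)\,kak^{-1}dk$. This symbol is bounded, continuous and $H$-invariant. ∎

**The upper bound.** Assume that the action is coisotropic, and put $n=2m$. Let $f_1,\dots,f_n$ be bounded tame invariant sections, and put
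$$A_t=s_n(T_{f_1},\dots,T_{f_n}).$$

Take a good point and move it to $0$ by conjugating $H$. This preserves tameness of the symbols, since the automorphy factors of a fixed element of $G$ and their inverses are bounded on $D$. By Lemma 4 and Proposition 6, the expansion of $A_t$ is zero. Thus $\langle A_tv,v'\rangle_t=O(t^{-\infty})$.

By (7), this matrix coefficient equals $(b_t/c_t)^nI(t)$, where $I$ is as in Proposition 8 for a tame $\Psi$ independent of $t$. Since $b_t/c_t\to1$, Proposition 8 shows that it vanishes for large $t$. By Lemma 9, it vanishes for all $t>t_*$.

So $\sigma(A_t)$ vanishes at every good point. Good points are dense, and hence $A_t=0$ for all $t>t_*$.

Now let $f$ be any bounded continuous invariant section. The sections $f^s=\sigma(T^s_f)$ are tame, invariant, and bounded by $\|f\|_\infty$. They converge pointwise to $f$ as $s\to\infty$: at $0$ by Laplace's method, and elsewhere by equivariance. So $T^t_{f^s}\to T_f^t$ strongly, with bounded norms.

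Therefore $s_{2m}$ vanishes on all Toeplitz operators with bounded continuous invariant symbols. It is separately $\sigma$-weakly continuous, so by Lemma 10 it vanishes on $\mathcal A_t$. By (1), $\operatorname{mult}(\pi_t|_H)\le m$.

**The lower bounds.** Suppose that $1\le N<m$, or that the action is not coisotropic and $N\ge1$ is arbitrary. Proposition 5 gives an operator $s_{2N}(A_1,\dots,A_{2N})$ that is nonzero for all large $t$.

This operator is a homogeneous polynomial in Toeplitz operators. Apply Lemma 9 at a point where its symbol is nonzero for some $t$. It follows that the operator vanishes only on a bounded discrete subset of $(t_*,\infty)$. Outside this subset, $\operatorname{mult}(\pi_t|_H)>N$.

In the non-coisotropic case, letting $N$ vary proves part (1). In the coisotropic case, taking $N=m-1$ completes part (2); for $m=1$ no lower bound is needed. ∎

## 7. Proof of Theorem 1(3)

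Write $\mathcal H=\mathcal H_0$, and fix $t_1$ large. For $t\ge t_1$, the product formula $R_t=Rh^{-t}$ gives an isometric intertwining operator
$$\iota_t:\mathcal H_t\to\mathcal H\otimes\mathcal B_t,\qquad R_t(\cdot,w)v\mapsto R(\cdot,w)v\otimes h(\cdot,w)^{-t}.$$
Its adjoint is pointwise multiplication. In particular, $\mathcal H\subset\mathcal H_t$ contractively.

The family $\pi_t$ need not be unitary for $0<t<t_1$. Nevertheless, the inner products of vectors from $\mathcal H$ can be continued across this interval.

**Lemma 11.** *For $\phi,\psi\in\mathcal H$, the function $t\mapsto\langle\phi,\psi\rangle_t$ on $[t_1,\infty)$ extends continuously to $\operatorname{Re}t\ge0$, holomorphically in the interior. The value of the extension at $0$ is $\langle\phi,\psi\rangle_0$.*

*Proof.* We use a norm recursion familiar from the classification of unitary highest weight modules; compare [EJ].

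Let $t=0$ or $t\ge t_1$. Apply (2) to $X\in\mathfrak p$ and compare degrees. This shows that the adjoint of $\partial_j$, on the polynomials in $\mathcal H_t$, is $Y_j+tz_j$, where $Y_j$ is independent of $t$. Both $\partial_j$ and $Y_j$ preserve the polynomials in $\mathcal H$.

Put $\Omega=\sum_jY_j\partial_j$. For $\phi,\psi\in\mathcal H$ homogeneous of degree $n\ge1$,
$$\langle(\Omega+tn)\phi,\psi\rangle_t=\sum_j\langle\partial_j\phi,\partial_j\psi\rangle_t .$$
So on the degree $n$ part of $\mathcal H$, the operator $\Omega$ is symmetric for all these inner products. Its eigenspaces are therefore orthogonal for all of them. The case $t=0$ shows that its eigenvalues are positive. If $\Omega\phi=c\phi$, then
$$\|\phi\|_t^2=\frac1{c+tn}\sum_j\|\partial_j\phi\|_t^2,\qquad \frac1{c+tn}=\int_0^\infty e^{-ts}\,\frac{e^{-cs/n}}n\,ds .$$

By induction on the degree, for every polynomial $\phi\in\mathcal H$ there is a finite positive measure $\mu_\phi$ on $[0,\infty)$ such that
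$$\|\phi\|_t^2=\int e^{-ts}\,d\mu_\phi(s)\qquad(t=0\text{ or }t\ge t_1).$$
The right side extends to $\operatorname{Re}t\ge0$, with modulus at most $\|\phi\|_0^2$.

Polarization gives extensions of $\langle\phi,\psi\rangle_t$. They are sesquilinear by uniqueness of analytic continuation, and hence bounded by $2\|\phi\|_0\|\psi\|_0$. The general case follows by density and uniform convergence. ∎

Now assume that the action is coisotropic and that $m=1$. For $A\in\pi(\tilde H)'$ and $t\ge t_1$, put
$$A^{(t)}=\iota_t^*(A\otimes1)\iota_t\in\mathcal A_t.$$
This construction preserves adjoints. For $v\in V$, we have $A^{(t)}v=Av$ as functions on $D$.

Let $A,B\in\pi(\tilde H)'$. By Theorem 1(2), $\mathcal A_t$ is commutative. So, for $v,v'\in V$ and $t\ge t_1$,
$$0=\langle[A^{(t)},B^{(t)}]v,v'\rangle_t=\langle Bv,A^*v'\rangle_t-\langle Av,B^*v'\rangle_t .$$
By Lemma 11, the last expression also vanishes at $t=0$. Thus $\sigma([A,B])(0)=0$.

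The same argument applies to every conjugate of $H$. Hence $\sigma([A,B])$ vanishes everywhere, and $[A,B]=0$. ∎

**Proof of Corollary 2.** Theorem 1(3) gives (a)⇒(b). The implications (b)⇒(c) and (b)⇒(e) are immediate. Theorem 1(1) gives (c)⇒(a), and Proposition 5 with $N=1$ gives (e)⇒(a). The equivalence (a)⇔(d) was proved in §3. ∎

## 8. Examples

**Symmetric subgroups.** The form $\omega$ vanishes on every flat of $D$, because $\xi_0([X,Y])=0$ for commuting $X,Y\in\mathfrak p$. Suppose that a flat meets all $H$-orbits orthogonally. Then the normal spaces of the principal orbits are isotropic, so the action is coisotropic.

Symmetric subgroups have this property, by the decomposition $G=HAK$. So Theorems A and C of [Ko1] follow without any classification. For Theorem C, use the diagonal action on $D\times D$ or $D\times\bar D$.

**Groups with a hypersurface orbit.** Every real hypersurface is coisotropic. So Theorem 1(2) and Corollary 2(b) hold for every closed subgroup of cohomogeneity one.

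**A non-reductive example.** Let $H$ be the image of $SL_2(\mathbb R[u]/u^3)$ in the automorphism group of the Siegel space of degree $3$. The symplectic form on $(\mathbb R[u]/u^3)^2$ is the coefficient of $u^2$ in the determinant.

The conjugates of the maximal compact subgroup $SO(2)$ form a $6$-dimensional family. Each fixes only a $4$-dimensional submanifold, the symmetric space of $U(2,1)$. Since $\dim_{\mathbb R}D=12$, the principal stabilizer is finite. Here $\dim\mathfrak h+\operatorname{ind}\mathfrak h=9+3=12$. By Corollary 2, all scalar type representations are multiplicity-free on $H$.

**An antiholomorphic symmetry need not exist.** For $p>q\ge2$, realize the domain of $SU(p,q)$ as
$$\{(z,u)\in M_q(\mathbb C)\times M_{p-q,q}(\mathbb C):\ y:=\operatorname{Im}z-u^*u>0\}.$$
The generalized Heisenberg group acts simply transitively on each level set of $y$. Its index is $q^2$, which equals the codimension of its orbits. So the action is coisotropic.

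Suppose that an antiholomorphic diffeomorphism of an invariant open set preserves every orbit. After composing with a group element, we may assume that it fixes a point with $u=0$. It preserves the Levi form of $y$. So its differential induces an antilinear map $\tau$ on the $u$-space with $(\tau u)^*\tau u=u^*u$. Polarization gives $(\tau u)^*\tau v=v^*u$.

Take the matrix units $u=E_{11}$ and $v=E_{12}$. Then $\tau u$ is supported in the first column and $\tau v$ in the second. So $(\tau u)^*\tau v\in\mathbb CE_{12}$, whereas $v^*u=E_{21}$. This is a contradiction. Coisotropy is therefore strictly weaker than the geometric hypothesis used in [FT] and [Ko1].
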